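\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Cp}{\CC_p}
\newcommand{\calD}{\mathcal D}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\e}{\mathbf e}
\newcommand{\z}{\mathbf z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fpb}{{\bar{\mathfrak p}}}
\newcommand{\vp}{\varphi}
\newcommand{\kato}{\mathbf z^{\mathrm{Kato}}}
\newcommand{\Dcris}{\DD_{\mathrm{cris}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
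\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Symb}{Symb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title{Critical-slope modular symbols from elliptic units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lei, Loeffler and Zerbes showed that Kato's Euler system and overconvergent modular symbols give the same critical-slope $p$-adic $L$-function for an ordinary CM form. We give a direct proof, by constructing the critical eigensymbol from elliptic units as a derivative of a limit of ordinary modular symbols. The proof uses neither Katz's $p$-adic $L$-function nor Bella\"iche's formula for the modular symbol $L$-function.
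\end{abstract}

\maketitle

\section{Setup}

\subsection{Introduction}

Consider a cuspidal newform of weight $k\ge2$ which is ordinary at an odd prime $p$ not dividing its level. The non-unit root of its Hecke polynomial has valuation $k-1$, just too large for the corresponding $p$-adic $L$-function to be determined by interpolation. One candidate for this function comes from overconvergent modular symbols \cite{PS,Bel}, and another from Kato's zeta element \cite{Kato}.

For CM forms, Lei, Loeffler and Zerbes \cite{LLZ} proved that the two agree up to a nonzero scalar for each sign. They pass from Kato's element to elliptic units, study how complex conjugation acts on these, and reach Katz's two-variable $L$-function through the work of Yager and de Shalit. A formula from an unpublished note of Bella\"iche \cite{BelCM} expresses the other candidate in terms of Katz's function, and the $p$-adic functional equation matches the two expressions. Later comparisons interpolate Kato's elements over the eigencurve. Hansen \cite{Han} treats locally indecomposable representations, which excludes our case, and Benois and B\"uy\"ukboduk \cite{BB} treat $\theta$-critical points where the weight map has ramification index $2$.

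Here we compare the two functions without evaluating either. Let $\psi$ be the Gr\"ossencharacter of the form. For $n>0$ the theta series of $\bar\psi^n$ has an ordinary eigensymbol $\Phi_n$, and Kato's reciprocity law expresses its Dirichlet twists in terms of elliptic units. These expressions are continuous in $n$, so the $\Phi_n$ converge as $n\to-1$ in $\widehat\ZZ$ (Proposition~\ref{prop:limit}). The $(k-1)$-st derivative of the limit is a critical-slope eigensymbol, and by construction its $L$-function is Kato's (Theorem~\ref{thm:main}).

This removes Katz's function and its functional equation, the theorems of Yager and de Shalit, the conjugation symmetry of elliptic units, and all of \cite{BelCM}. One step has no counterpart in \cite{LLZ}. To see that the two scalars are nonzero, which there is part of Bella\"iche's formula, we use a single Kolyvagin derivative (Proposition~\ref{prop:nonzero}).

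The idea of using \cite[\S15]{Kato} for this problem is from \cite{LLZ}. The observation that the critical symbol of a CM form is the derivative of a symbol of negative weight is Bella\"iche's \cite{Bel,BelCM}, and reaching negative weights by a limit goes back to Serre. Proposition~\ref{prop:ordinary} is a version, with tame twists, of the known comparison in the ordinary case \cite[\S16]{Kato}, \cite{Col}. Proposition~\ref{prop:nonzero} follows the principle of Mazur and Rubin \cite{MR} that Kolyvagin systems of core rank zero vanish.

\subsection{Notation}

Put $\zeta_j=e^{2\pi i/j}$, and $A_\infty=A(\mu_{p^\infty})$ for a field $A$. The cyclotomic character $\chi$ identifies $\Gamma=\Gal(\QQ_\infty/\QQ)$ with $\Zp^\times$, and $e_j=(\zeta_{p^s})_s^{\otimes j}$ is our basis of $\Zp(j)$. Frobenius elements are arithmetic, and Dirichlet characters are regarded as Galois characters by $\eta(\Fr_\ell)=\eta(\ell)$. We write $E\subset\Cp$ for a finite extension of $\Qp$, enlarged when necessary, and $\calO$ for its integers. The letter $M$ denotes a positive integer prime to $p$.

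Let $\calM$ be the Banach space of bounded $\Cp$-valued measures on $\Zp$, and $\calD\supset\calM$ the space of locally analytic distributions. For $a\in\Zp^\times$, let $a_*$ be push-forward by $x\mapsto ax$. The Amice transform of $\mu$ is $\int(1+X)^x\,d\mu$, and $t=\log(1+X)$. We write $\vp$ for the Frobenius on power series and $\Psi$ for its usual left inverse. On distributions, $(\Psi\mu)(F)=\int_{p\Zp}F(x/p)\,d\mu$, and $1-\vp\Psi$ is restriction to $\Zp^\times$.

For $w\in\ZZ$, let $\calM_w$ and $\calD_w$ be these spaces with the right action
\[
 (\mu|\gamma)(F)=\int(a-cx)^wF\Bigl(\frac{dx-b}{a-cx}\Bigr)d\mu
\]
of nonsingular integer matrices $\gamma=\mat abcd$ with $p\mid c$ and $p\nmid a$. Given a level $N$ prime to $p$, let $\Symb(-)$ denote modular symbols for $\Gamma_1(N)\cap\Gamma_0(p)$, that is, homomorphisms $\Phi$ on $\operatorname{Div}^0\mathbb P^1(\QQ)$ invariant under $(\Phi|\gamma)(D)=\Phi(\gamma D)|\gamma$. We put $\Phi\{r\}=\Phi(\{\infty\}-\{r\})$, and write $\Phi=\Phi^++\Phi^-$ for the decomposition under $\iota=\mat100{-1}$.

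\subsection{Gr\"ossencharacters}\label{sect:gc}

Let $K\subset\CC$ be an imaginary quadratic field in which $p$ splits. Let $\psi$ be a Gr\"ossencharacter of conductor $\ff$ prime to $p$ and of type $(1-k,0)$, so that $\psi((a))=a^{k-1}$ for $a\equiv1\bmod\ff$, and $\psi\bar\psi=\Nm^{k-1}$. Its values lie in a number field $L$ with $K\subset L\subset\CC$. The newform $f=\sum\psi(\fa)q^{\Nm\fa}$ has weight $k$ and level $N=|d_K|\Nm\ff$. We write $\varepsilon$ for its character modulo $N$.

For a Gr\"ossencharacter $\phi$ with values in $L$ and an embedding $\lambda:L\to E$, let $\phi_\lambda$ be the Galois character sending the Artin symbol $[\fa]$ to $\lambda(\phi(\fa))^{-1}$. Fix $\lambda$ and put $\xi=\psi_\lambda$. The cohomological representation of $f$ is $V=\Ind_K^\QQ E(\xi)$. As in \cite{LLZ}, the $L$-functions to be compared are those of $g=\bar f$, viewed $p$-adically through $\lambda$.

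We identify $\CC$ with $\Cp$ in such a way that
\[ \lambda(x)=\bar x\qquad(x\in L). \]
This choice is what allows us never to conjugate an elliptic unit. It determines a prime $\fp\mid p$ of $K$ and a decomposition group $G_{\Qp}\subset G_K$ at $\fp$. The $p$-adic form $g$ now has expansion $\sum\psi(\fa)q^{\Nm\fa}$, and its non-unit root is $\beta=\psi(\fp)$. The character $\xi:[\fa]\mapsto\bar\psi(\fa)^{-1}$ is unramified at $\fp$ and infinitely ramified at $\fpb$. In particular it differs from its conjugate under $\Gal(K/\QQ)$, so we may fix
\[ \sigma_0\in G_K\quad\text{acting trivially on $\QQ^{\mathrm{ab}}$, with }\xi(\sigma_0)\ne1. \]

Throughout, $n$ runs through the integers $i!-1$ with $i$ large, and limits are taken as $i\to\infty$. Put $m=n(k-1)$ and $\xi_n=\xi^{-n}$. Then $\xi_n\to\xi$ uniformly, and so $\xi_n(\sigma_0)\ne1$. The $p$-stabilized theta series
\[ h_n=\sum_{(\fa,\ff\fpb)=1}\bar\psi(\fa)^nq^{\Nm\fa} \]
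is a cusp form of weight $m+1$ and character $\varepsilon$ on $\Gamma_1(N)\cap\Gamma_0(p)$, and an eigenform for all Hecke operators. Its $U_p$-eigenvalue is the unit $u_n=\xi_n([\fp])$. We have
\begin{equation}\label{eq:eigen}
 u_n\to\xi([\fp])=p^{1-k}\beta,\qquad a_\ell(h_n)\to\ell^{1-k}a_\ell(g)\quad(\ell\ne p\text{ prime}).
\end{equation}
Complex absolute values show that neither $u_n$ nor $\xi([\fp])$ is a root of unity.

\section{From elliptic units to modular symbols}

\subsection{Elliptic units}

Let $G_M=\Gal(K(\ff Mp^\infty)/K)$, where $K(\ff Mp^\infty)$ is the ray class tower. Let $\mathbf H_M$ be the inverse limit of the $p$-completed groups of $p$-units in this tower, viewed in $H^1_{\Iw}(K(\ff Mp^\infty),\Zp(1))$ by Kummer theory. We recall from \cite[\S\S15.5--15.6]{Kato} that $\mathbf H_M$ is torsion-free over $\Zp[[G_M]]$, and that elliptic units give an element $\e_M$ of its module of fractions with $(\Nm\fa-[\fa])\e_M\in\mathbf H_M$ for all $\fa$ prime to $6\ff Mp$. For a prime $\ell\nmid NMp$, the norm of $\e_{M\ell}$ is $\prod_{\fl\mid\ell}(1-[\fl]^{-1})\e_M$.

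The ideal generated by the $\Nm\fa-[\fa]$ is closed, so it contains $\chi(\sigma_0)-\sigma_0=1-\sigma_0$. Thus
\[ \z_M=(1-\sigma_0)\e_M \]
lies in $\mathbf H_M$. For a character $\rho:G_M\to\calO^\times$, let
\[ z_M(\rho)\in H^1_{\Iw}(K_\infty,\calO(\rho)) \]
be the corestriction of the twist $\z_M\otimes\rho\chi^{-1}$. After this twist and corestriction to a subfield of $\QQ^{\mathrm{ab}}$, the factor $1-\sigma_0$ becomes the scalar $1-\rho(\sigma_0)^{-1}$. We absorb it into the constants in the following statement.

\begin{theorem}[{Kato \cite[Proposition 15.9 and (15.16.1)]{Kato}}]\label{thm:kato}\leavevmode
\begin{itemize}
\item[(a)] Let $\phi$ be an $L$-valued Gr\"ossencharacter of type $(-r,0)$, $r\ge1$, and conductor dividing $\ff$. Let $\lambda':L\to E$ induce the prime $v$ of $K$, and suppose $\phi_{\lambda'}(\sigma_0)\ne1$. There are a basis $\omega$ of $\DD_{\mathrm{dR}}(K_v,E(\phi_{\lambda'}\chi))$ and a period $\Omega\in\CC^\times$ such that the following holds for all $M$ and $s$.

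Put $K'=K(\mu_{Mp^s})$. The dual exponential above $v$ of the corestriction of $\z_M\otimes\phi_{\lambda'}$ to $K'$ is $(\lambda'\otimes1)(x)\,\omega$ with $x\in L\otimes_KK'$. For $\sigma\in\Gal(K'/K)$, the image of $(1\otimes\sigma)x$ in $\CC$ is the partial $L$-value
\[ \Omega^{-1}\sum_{(\fa,\ff Mp)=1,\ [\fa]=\sigma}\bar\phi(\fa)\Nm\fa^{-r}, \]
defined by analytic continuation if necessary.
\item[(b)] Under Shapiro's isomorphism $H^1_{\Iw}(K_\infty,E(\xi))\cong H^1_{\Iw}(\QQ_\infty,V)$, the class $z_1(\xi)$ is a nonzero multiple of Kato's zeta element $\kato_\gamma$ for $f$, for a Betti class $\gamma$ whose components $\gamma^\pm$ are both nonzero.
\end{itemize}
\end{theorem}

Kato states (a) for sums against characters of $\Gal(K'/K)$; the form above is its Fourier inverse.

\subsection{Measures attached to elliptic units}\label{sect:measures}

Let $\rho:G_{\Qp}\to\calO^\times$ be unramified, with $u=\rho(\Fr_p)\ne1$. Put $W=W(\overline{\mathbb F}_p)$ and $D=(W\otimes\calO(\rho))^{G_{\Qp}}$. This is a lattice in $\Dcris(E(\rho))$, on which $\vp=u^{-1}$. A generator of $D$ is a unit of $W\otimes\calO$, so multiplication $W\otimes\calO\to\Cp$ embeds $D$ in $\Cp$. Fontaine's isomorphism \cite[Th\'eor\`eme II.1.3]{CC}, together with \cite[Theorem A.3]{Ber}, gives
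\begin{equation}\label{eq:fontaine}
 H^1_{\Iw}(\QQ_{p,\infty},\calO(\rho))\cong(\Zp[[X]]\otimes D)^{\Psi=1}.
\end{equation}
A class $z$ thus gives a bounded power series over $\Cp$, which is the Amice transform of a measure $\mu_z\in\calM$. The map $z\mapsto\mu_z$ is injective and $\Gamma$-equivariant, and $\Psi\mu_z=u^{-1}\mu_z$.

By \cite[Theorem II.6]{Ber}, if a class for a crystalline representation corresponds to $y$ under Fontaine's isomorphism, its dual exponential over $\Qp(\mu_{p^s})$, $s\ge1$, is the coefficient of $t^0$ in $p^{-s}\vp^{-s}(y)$. Here $\vp^{-s}(1+X)=\zeta_{p^s}e^{t/p^s}$. Apply this to $z\otimes e_{1-m}$, and conjugate by $\sigma_d:\zeta_{p^s}\mapsto\zeta_{p^s}^d$ with $p\nmid d$. On identifying $t^{m-1}e_{1-m}$ with $1$ and mapping to $\Cp$, we obtain
\begin{equation}\label{eq:exp}
 \sigma_d\exp^*_{\Qp(\mu_{p^s})}(z\otimes e_{1-m})\longmapsto\frac{(u/p^m)^s}{(m-1)!}\int_{\Zp}\zeta_{p^s}^{dx}x^{m-1}\,d\mu_z.
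\end{equation}

For a character $\rho$ of $G_M$ whose restriction to $G_{\Qp}$ is as above, let $\mu_M(\rho)$ be the measure attached to $\loc_\fp z_M(\rho)$.

\begin{lemma}\label{lem:units}
Let $\eta$ be a Dirichlet character modulo $M$.
\begin{itemize}
\item[(a)] We have $\mu_M(\xi_n\eta)\to\mu_M(\xi\eta)$ in $\calM$.
\item[(b)] There is $C_n\in\Cp^\times$, depending only on $n$, such that for $s\ge1$ and $p\nmid d$,
\[ \int_{\Zp}\zeta_{p^s}^{dx}x^{m-1}\,d\mu_M(\xi_n\eta)=C_n\Bigl(\frac{p^m}{u_n\eta(p)}\Bigr)^{s}\sum_{j\equiv d\ (p^s)}\frac{\eta(j)a_j(h_n)}{j^m}. \]
\end{itemize}
\end{lemma}

\begin{proof}
Twisting, corestriction, localization and Fontaine's isomorphism all commute with reduction modulo powers of $p$. So congruent characters give congruent measures, which proves (a).

For (b), apply Theorem~\ref{thm:kato}(a) with $\phi=\psi^n$ and $\lambda'$ the inclusion $L\subset\CC=\Cp$. Then $v=\fp$, $r=m$ and $\phi_{\lambda'}\chi=\xi_n\chi^{1-m}$. The dual exponential turns corestriction into trace. Hence, for $z=\loc_\fp z_M(\xi_n\eta)$, the left side of \eqref{eq:exp} is $\sum\eta(\sigma)(1\otimes\sigma)(x)\,\omega$, summed over those $\sigma\in\Gal(K'/K)$ which act as $\sigma_d$ on $\mu_{p^s}$. Its image in $\Cp$ is the series in (b), multiplied by $\Omega^{-1}$ and by the nonzero image of $\omega$. Now use \eqref{eq:exp} with $u=u_n\eta(p)$.
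\end{proof}

\subsection{Ordinary modular symbols}

The classical symbol of $h_n$ sends $\{\infty\}-\{r\}$ to the functional $P\mapsto\int_r^{i\infty}h_n(z)P(z)\,dz$ on polynomials of degree at most $m-1$. Since $u_n$ is a unit, it lifts uniquely to a Hecke eigensymbol in $\Symb(\calM_{m-1})$, by Stevens' control theorem \cite[Theorem 1.1 and \S6]{PS}. Let $\Phi_n$ be this lift, scaled so that the usual Mellin integral reads
\begin{equation}\label{eq:mellin}
 \int(x-r)^{m-1}\,d\Phi_n\{r\}=C_n\sum_{j\ge1}\frac{e^{2\pi ijr}a_j(h_n)}{j^m}\qquad(r\in\QQ).
\end{equation}

For any symbol $\Phi$ and $r\in\ZZ_{(p)}$, define $\nu_r=\nu_r(\Phi)$ by $\nu_r(F)=\int F(x-r)\,d\Phi\{r\}$. It depends only on $r$ modulo $\ZZ$, by invariance under $\mat1101$. For $\eta$ primitive of conductor $M$, put
\[ \nu_\eta(\Phi)=G(\bar\eta)^{-1}\sum_{c\bmod M}\bar\eta(c)\,\nu_{c/M}(\Phi),\qquad G(\bar\eta)=\sum_{c\bmod M}\bar\eta(c)\zeta_M^c. \]

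Writing out the Hecke operators gives the familiar distribution relations for $\Phi_n$ (cf.~\cite{MTT}). From $U_p^s=\sum_b\mat1{-b}0{p^s}$ we get, for $r\in\ZZ_{(p)}$ and $b\in\ZZ$,
\begin{equation}\label{eq:Up}
 \int_{b+p^s\Zp}F\,d\nu_{p^sr}=u_n^{-s}\int_{\Zp}F\bigl(p^s(x-r')\bigr)\,d\Phi_n\{r'\},\qquad r'=r-b/p^s.
\end{equation}
From $T_\ell$ for $\ell\nmid Np$, or $U_\ell$ for $\ell\mid N$ (where $\varepsilon(\ell)=0$), we get
\begin{equation}\label{eq:Tl}
 \ell_*\sum_{b\bmod\ell}\nu_{(r+b)/\ell}=a_\ell(h_n)\,\nu_r-\varepsilon(\ell)\ell^{m-1}(\ell^{-1})_*\nu_{\ell r}.
\end{equation}

\begin{proposition}\label{prop:ordinary}
If $\eta$ is primitive of conductor $M$, then $\nu_\eta(\Phi_n)=\mu_M(\xi_n\eta)$.
\end{proposition}

\begin{proof}
Take $F=x^{m-1}$ in \eqref{eq:Up}, multiply by $\zeta_{p^s}^{db}$ and sum over $b$ modulo $p^s$. By \eqref{eq:mellin},
\[ \int\zeta_{p^s}^{dx}x^{m-1}\,d\nu_{p^sr}=C_n\Bigl(\frac{p^m}{u_n}\Bigr)^s\sum_{j\equiv d\ (p^s)}\frac{e^{2\pi ijr}a_j(h_n)}{j^m}. \]
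Replace $c$ by $p^sc$ in the definition of $\nu_\eta$, and use $\sum_c\bar\eta(c)\zeta_M^{jc}=\eta(j)G(\bar\eta)$. This shows that $\nu_\eta(\Phi_n)$ also satisfies the formula of Lemma~\ref{lem:units}(b).

Let $\delta$ be the difference of the two measures. Then $x^{m-1}\delta$ kills every nontrivial finite-order character of $\Zp$. It is therefore translation invariant, and being bounded it is zero. So $\delta$ is a multiple of the Dirac measure at $0$, and $\Psi\delta=\delta$. On the other hand, \eqref{eq:Up} with $b=0$ and $s=1$ says that $\Psi\nu_{pr}=u_n^{-1}\nu_r$. Thus $\Psi$ multiplies both of our measures by $(u_n\eta(p))^{-1}\ne1$, and $\delta=0$.
\end{proof}

\subsection{Passage to the limit}

\begin{proposition}\label{prop:limit}
The $\Phi_n$ converge on every divisor to a symbol $\Phi\in\Symb(\calM_{-k})$. It has character $\varepsilon$, $U_p$-eigenvalue $p^{1-k}\beta$, and $T_\ell$-eigenvalues $\ell^{1-k}a_\ell(g)$. For $\eta$ primitive of conductor $M$ we have $\nu_\eta(\Phi)=\mu_M(\xi\eta)$. In particular, $\Phi\{0\}=\mu_1(\xi)$.
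\end{proposition}

\begin{proof}
We show by induction on $M$ that $\nu_r(\Phi_n)$ converges when $r$ has denominator $M$. By Fourier inversion it suffices to treat $\sum_{(c,M)=1}\bar\eta(c)\nu_{c/M}$ for each character $\eta$ of $(\ZZ/M)^\times$. If $\eta$ is primitive, which includes the case $M=1$, use Proposition~\ref{prop:ordinary} and Lemma~\ref{lem:units}(a). Otherwise $\eta$ is defined modulo $M/\ell$ for some prime $\ell\mid M$. Up to terms of smaller denominator, our sum is then a fixed linear combination of sums $\sum_b\nu_{(r+b)/\ell}$ with $r$ of denominator $M/\ell$. These converge by \eqref{eq:Tl} and the induction hypothesis, since $a_\ell(h_n)$ and $\ell^{m-1}$ converge.

Every rational number occurs as $r'$ in \eqref{eq:Up}, so all the $\Phi_n\{r'\}$ converge. As $(a-cx)^{m-1}\to(a-cx)^{-k}$ uniformly on $\Zp$ when $p\mid c$ and $p\nmid a$, invariance and the Hecke relations pass to the limit. The eigenvalues are given by \eqref{eq:eigen}, and the formula for $\nu_\eta(\Phi)$ by Lemma~\ref{lem:units}(a).
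\end{proof}

\subsection{Non-vanishing of the limit}

\begin{proposition}\label{prop:nonzero}
Both $\Phi^+$ and $\Phi^-$ are nonzero.
\end{proposition}

\begin{proof}
Suppose that $\Phi^\pm=0$ for one choice of sign. We shall find an Euler system which vanishes at $\fp$, and contradict global reciprocity.

Choose a quartic character $\eta_0$ of prime conductor $Q\nmid Np$ with $\eta_0(-1)=\mp1$; this means taking $Q\equiv5$ or $1\bmod 8$, respectively. Choose a character $\kappa$ of $\Gamma$ of $p$-power order with $L(f,\eta_0\kappa,k-1)\ne0$. For $k\ge3$ any $\kappa$ will do, and for $k=2$ all but finitely many will, by Rohrlich's theorem (see \cite{Roh} and \cite[Theorem 13.5]{Kato}). Put
\[ \rho=\xi\eta_0\kappa\chi,\qquad\rho'=\rho^{-1}\chi, \]
and let $c\in H^1(K,\calO(\rho))$ be the corestriction of $z_Q(\rho)$. By Theorem~\ref{thm:kato}(a) for $\psi$ and $\lambda$, its dual exponential at $\fpb$ is nonzero, so $c$ is not torsion. For a prime $\ell\nmid NQp$, let $\QQ(\ell)$ be the maximal $p$-extension of $\QQ$ in $\QQ(\mu_\ell)$, and let $c_\ell\in H^1(K\QQ(\ell),\calO(\rho))$ be the corestriction of $\z_{Q\ell}\otimes\rho\chi^{-1}$.

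\emph{Step 1: $c$ and the $c_\ell$ vanish above $\fp$.}
The definitions give $\nu_\eta(\Phi|\iota)=\eta(-1)\,(-1)_*\nu_\eta(\Phi)$. So if $\eta$ is primitive of conductor $M$ and $\eta(-1)=\mp1$, the measure $\mu_M(\xi\eta)=\nu_\eta(\Phi)$ is even. Since $\kappa\chi$ is odd, $-1\in\Gamma$ acts by $-1$ on $\loc_\fp z_M(\xi\eta\kappa\chi)$, and the corestriction of this class to $\Qp$ is zero.

Apply this to $\eta=\eta_0\eta_1$, where $\eta_1$ is a character of $\Gal(\QQ(\ell)/\QQ)$. For $\eta_1=1$ it gives $\loc_\fp c=0$, and the norm of $c_\ell$ is a multiple of $c$. The other $\eta_1$ account for the remaining isotypic components of $\loc_\fp c_\ell$, so this class is torsion. But the reduction of $\rho$ is ramified at $\fp$, while $\QQ(\ell)$ is not. The residual representation thus has no local invariants over $K\QQ(\ell)$, so the local $H^1$ is torsion-free and $\loc_\fp c_\ell=0$.

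\emph{Step 2: a dual class.}
Let $S$ be the set of primes of $K$ dividing $NQp$. Among classes unramified outside $S$, let $\calS\subset H^1(K,E(\rho))$ consist of those trivial at $\fp$, and $\calS'\subset H^1(K,E(\rho'))$ of those trivial on $S\setminus\{\fp\}$. These are dual Selmer groups. Neither character has global invariants, and $\rho$ has none at $\fp$. The Greenberg--Wiles formula (\cite[Theorem 8.7.9]{NSW}, in the limit over finite coefficients) therefore gives
\[ \dim\calS-\dim\calS'=-1+\sum_{v\in S\setminus\{\fp\}}\bigl(h^1(K_v,\rho)-h^0(K_v,\rho)\bigr), \]
where $h^i=\dim_EH^i$ and $-1$ comes from the complex place. As $\rho'$ is a finite-order twist of $\xi^{-1}$, it is nontrivial on every $G_{K_v}$ with $v\in S$, so $h^2(K_v,\rho)=0$. By the local Euler characteristic formula, $\fpb$ contributes $1$ to the sum and the other primes contribute $0$. Hence $\dim\calS'=\dim\calS$, and this is positive because $c\in\calS$. After scaling, we obtain a non-torsion $y\in H^1(K,\calO(\rho'))$ which is unramified outside $S$ and zero on $S\setminus\{\fp\}$.

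\emph{Step 3: reciprocity.}
Choose cocycles representing $c$ and $y$. We claim that
\begin{equation}\label{eq:recip}
 c(\tau^2)\,y(\tau^2)=0\quad\text{whenever }\tau\in G_\QQ\setminus G_K,\ \chi(\tau)=1,\ \rho(\tau^2)=1.
\end{equation}
Fix $s\ge1$. By Chebotarev's theorem, choose $\ell\nmid NQp$ with $\Fr_\ell$ so close to $\tau$ that $\ell$ is inert in $K$, $\ell\equiv1\bmod p^s$, and $\rho$, $c$, $y$ take the same values modulo $p^s$ on $\Fr_\ell^2$ as on $\tau^2$.

By the norm relations and Shapiro's lemma, the classes $\z_{QM}\otimes\rho\chi^{-1}$ give an Euler system over $\QQ$ for $T=\Ind_K^\QQ\calO(\rho)$, in the sense of \cite[Definition 2.1.1]{Rub}, which contains $c$ and $c_\ell$. Its Kolyvagin derivative at $\ell$ is a class
\[ c'\in H^1(\QQ,T/p^s)=H^1(K,\calO(\rho)/p^s) \]
with the following properties \cite[Lemma 4.4.13, Theorems 4.5.1 and 4.5.4]{Rub}:
\begin{itemize}
\item its restriction to $K\QQ(\ell)$ is a $\ZZ$-linear combination of conjugates of $c_\ell$;
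\item it is unramified outside $S$ and $\ell$;
\item its singular part at $\ell$ is the image of $\loc_\ell c$ under the finite--singular map.
\end{itemize}
Here $\Fr_\ell$ acts on $T/p^s$ by $\mat0110$, and the finite--singular map is, up to sign, the isomorphism $1+\Fr_\ell$ from coinvariants to invariants. So the local Tate pairing of $c'$ and $y$ at $\ell$ is a unit times $c(\tau^2)y(\tau^2)$ modulo $p^s$.

All the other local pairings vanish. At $\fp$ we have $\loc_\fp c'=0$ by Step 1, since the absence of local invariants makes restriction to $K\QQ(\ell)$ injective there. On the rest of $S$ the class $y$ is zero, and elsewhere both classes are unramified. The local pairings sum to zero and $s$ is arbitrary, so \eqref{eq:recip} follows.

\emph{Step 4: contradiction.}
Let $\tau\in G_\QQ$ act trivially on $\mu_{p^\infty}$, by inversion on $\mu_N$, and on $\mu_Q$ so that $\eta_0(\tau)^2=(-1)^{k-1}$. Then $\tau\notin G_K$. For primes $\ell\equiv-1\bmod N$ other than $p$ we have $\xi(\Fr_\ell^2)=(-\ell)^{1-k}$, so $\xi(\tau^2)=(-1)^{k-1}$ by continuity. Thus $\tau$ satisfies the conditions of \eqref{eq:recip}. So does $h\tau$ for every $h$ in the common kernel $H\subset G_K$ of $\rho$, its conjugate $\rho^\tau$, and $\chi$.

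As $G_K/H$ is abelian and $\rho\ne1$, we have $H^1(G_K/H,E(\rho))=0$. Hence $c|_H$ is a nonzero homomorphism. Under conjugation by $G_K$, the homomorphisms $h\mapsto c(h)$ and $h\mapsto c(\tau h\tau^{-1})$ transform by the distinct characters $\rho$ and $\rho^\tau$, so their sum $\tilde c$ is nonzero. From $(h\tau)^2=h\cdot\tau h\tau^{-1}\cdot\tau^2$ we get $c((h\tau)^2)=\tilde c(h)+c(\tau^2)$. The same holds for $y$. A group is not the union of two proper subgroups, so some $h\in H$ has $\tilde c(h)\tilde y(h)\ne0$. Applying \eqref{eq:recip} to $h^j\tau$ gives
\[ \bigl(j\tilde c(h)+c(\tau^2)\bigr)\bigl(j\tilde y(h)+y(\tau^2)\bigr)=0\quad\text{for all }j\in\ZZ, \]
which is impossible.
\end{proof}

\section{Critical-slope \texorpdfstring{$L$}{L}-functions}

We recall the two definitions. For each sign, the subspace of $\Symb(\calD_{k-2})^\pm$ on which $U_p=\beta$, and on which the diamond operators and the $T_\ell$ for $\ell\nmid Np$ act as they do on $g$, is a line \cite[Theorem 1]{Bel}. The hypothesis of that theorem holds for all CM forms. The statement passes from coefficients in $E$ to coefficients in $\Cp$ because continuous $E$-linear forms separate the points of $\Cp$.

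\begin{definition}
Choose generators $\Xi^\pm$ of these two lines. Then $L^{\mathrm{MS}}_{p,\beta}(g)$ is the restriction of $(\Xi^++\Xi^-)\{0\}$ to $\Zp^\times$.
\end{definition}

Perrin-Riou's regulator for $V(k-1)$ is the composite of Fontaine's isomorphism, the map $1-\vp$, and the inverse Amice transform (see \cite{LZ}). Its values are distributions on $\Gamma=\Zp^\times$ with coefficients in $\Dcris(V(k-1))$.

\begin{definition}
The distribution $L_{p,\beta}(g)$ is the coordinate of the regulator of $\loc_p\kato_\gamma\otimes e_{k-1}$ along the eigenline $\vp=\beta^{-1}$.
\end{definition}

The choices of $\Xi^\pm$, of $\gamma$ with $\gamma^\pm\ne0$, and of a basis of the eigenline only multiply the even and odd parts of these distributions by nonzero scalars. The choice of decomposition group is immaterial, since any two are conjugate under $G_{\QQ_\infty}$. We use the one fixed in \S\ref{sect:gc}.

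\begin{theorem}[Lei--Loeffler--Zerbes]\label{thm:main}
Let $g$ be a CM newform of weight $k\ge2$, ordinary at an odd prime $p$ not dividing its level, with non-unit root $\beta$. There are nonzero constants $c^+$ and $c^-$ such that
\[ L_{p,\beta}(g)(\eta)=c^\pm L^{\mathrm{MS}}_{p,\beta}(g)(\eta) \]
for every continuous character $\eta$ of $\Gamma$ with $\eta(-1)=\pm1$.
\end{theorem}

\begin{proof}
Ordinarity forces $p$ to split in the CM field, so we are in the setting of \S\ref{sect:gc}. Define $\Theta:\calM_{-k}\to\calD_{k-2}$ by $(\Theta\mu)(F)=\mu(F^{(k-1)})$. On Amice transforms it is multiplication by $t^{k-1}$, so it is injective. Bol's identity for the $(k-1)$-st derivative says that
\[ (\Theta\mu)|A=(\det A)^{k-1}\,\Theta(\mu|A) \]
for every matrix $A$ acting on these spaces. By Proposition~\ref{prop:limit}, $\Theta\Phi$ is therefore a symbol with the eigenvalues of $g$ away from $Np$ and with $U_p$-eigenvalue $\beta$. The symbols $\Theta\Phi^+$ and $\Theta\Phi^-$ have opposite signs, and are nonzero by Proposition~\ref{prop:nonzero}. Taking them as our generators gives
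\[ L^{\mathrm{MS}}_{p,\beta}(g)=\bigl(\Theta\mu_1(\xi)\bigr)\big|_{\Zp^\times}. \]

On the other side, $V|_{G_K}$ is the sum of $\xi$ and its conjugate. Since $\xi([\fp])=p^{1-k}\beta$, the eigenline $\vp=\beta^{-1}$ is $\Dcris(E(\xi)(k-1))$. By Theorem~\ref{thm:kato}(b), the $\xi$-component of $\loc_p\kato_\gamma$ is a nonzero multiple of $\loc_\fp z_1(\xi)$. Under \eqref{eq:fontaine} it is $P\otimes d$, where $d$ is a basis of $D$ and $P$ is a nonzero multiple of the Amice transform of $\mu_1(\xi)$. Its twist by $e_{k-1}$ is
\[ t^{k-1}P\otimes\bigl(d\otimes t^{1-k}e_{k-1}\bigr), \]
and the vector in parentheses is a basis of the eigenline. This element is fixed by $\Psi$, so $1-\vp$ acts on it as $1-\vp\Psi$, which is restriction to $\Zp^\times$. Hence $L_{p,\beta}(g)$ is also a nonzero multiple of $(\Theta\mu_1(\xi))|_{\Zp^\times}$.
\end{proof}

\begin{note}
Without Proposition~\ref{prop:nonzero}, the argument already gives the identity of Theorem~\ref{thm:main} with constants that might be zero. That proposition concerns the whole symbol $\Phi$. The non-vanishing of the $L$-functions themselves, a question discussed in \cite{BB}, is neither used nor asserted here.
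\end{note}

\begin{thebibliography}{99}

\bibitem{Bel} J.~Bella\"iche, \emph{Critical $p$-adic $L$-functions}, Invent. Math. \textbf{189} (2012), 1--60.

\bibitem{BelCM} J.~Bella\"iche, unpublished note on the critical $p$-adic $L$-functions of CM forms (2011), cited here as reported in \cite{LLZ}.

\bibitem{BB} D.~Benois and K.~B\"uy\"ukboduk, \emph{Arithmetic of critical $p$-adic $L$-functions}, arXiv:2403.16076.

\bibitem{Ber} L.~Berger, \emph{Bloch and Kato's exponential map: three explicit formulas}, Doc. Math., Extra Vol. Kato (2003), 99--129.

\bibitem{CC} F.~Cherbonnier and P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. \textbf{12} (1999), 241--268.

\bibitem{Col} P.~Colmez, \emph{La conjecture de Birch et Swinnerton-Dyer $p$-adique}, Ast\'erisque \textbf{294} (2004), 251--319.

\bibitem{Han} D.~Hansen, \emph{Iwasawa theory of overconvergent modular forms, I: Critical $p$-adic $L$-functions}, arXiv:1508.03982.

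\bibitem{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem{LLZ} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Critical slope $p$-adic $L$-functions of CM modular forms}, Israel J. Math. \textbf{198} (2013), 261--282; arXiv:1112.5579.

\bibitem{LZ} D.~Loeffler and S.~L.~Zerbes, \emph{Wach modules and critical slope $p$-adic $L$-functions}, J. Reine Angew. Math. \textbf{679} (2013), 181--206.

\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.

\bibitem{MTT} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986), 1--48.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{PS} R.~Pollack and G.~Stevens, \emph{Overconvergent modular symbols and $p$-adic $L$-functions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{44} (2011), 1--42.

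\bibitem{Roh} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

\bibitem{Rub} K.~Rubin, \emph{Euler systems}, Ann. of Math. Stud. \textbf{147}, Princeton University Press, 2000.

\end{thebibliography}

\end{document}
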